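\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd,amsmath,mathrsfs}
\usepackage{times}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cc}{\mathscr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\wt}{\widetilde}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
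\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{sublem}{Sublemma}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}

\begin{document}

\title{Derivator $K$-theory and the Tripling of Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derivator $K$-theory of any idempotent complete stable
$\infty$-category is expressed through the $K$-theory of ordinary
additive and abelian categories. For a ring spectrum with regular
homotopy ring it is shown to be the Waldhausen $K$-theory of that
graded ring with all degrees multiplied by three. The derivator
$K$-theory of the dual numbers over a field is also determined.
\end{abstract}
\maketitle

\section{Introduction}

Schlichting~\cite{Sch} showed that the stable module categories of
$\ZZ/p^2$ and $\FF_p[\epsilon]/\epsilon^2$ have different
$K$-groups, although they are equivalent as triangulated
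categories. A derivator retains more than a triangulated category
does, namely the homotopy categories of all finite diagrams.
Maltsiniotis~\cite{M} and Garkusha~\cite{G1,G2} used this to
define a $K$-theory of derivators. Thus a stable
$\infty$-category $\cc C$ has, besides its Waldhausen $K$-theory,
a derivator $K$-theory $DK(\cc C)$, and there is a comparison map
$K(\cc C)\to DK(\cc C)$.

Maltsiniotis conjectured that $DK$ satisfies additivity and
localization and that it agrees with $K$ on exact categories.
Additivity was proved by Garkusha~\cite{G2} for complicial
biWaldhausen categories, and in general by Cisinski and
Neeman~\cite{CN} and Coley~\cite{Co}. The comparison map is
bijective on $K_0$ and $K_1$~\cite{M,Mu}, surjective on
$K_2$~\cite{R}, and split injective for abelian
categories~\cite{G1}. It is not an equivalence for all Waldhausen
categories~\cite{TV}. Muro and Raptis~\cite{MR1} proved that
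Schlichting's two categories have the same derivator $K$-theory,
so that agreement and localization cannot both hold. Later they
characterized $DK$ by a universal property~\cite{MR2}. These
results show that $DK$ is a new invariant, but they do not give
its values. We know of no computation of it in the literature in a
case where it differs from $K$.

In this paper we compute it. Let $R$ be a ring spectrum whose
homotopy ring is regular, and let $(\pi_*R)\langle3\rangle$ be the
dg algebra with zero differential which has $\pi_iR$ in degree
$3i$. Our main result (Theorem~\ref{triple}) is an equivalence of
spectra
   $$DK(R)\simeq K\bigl((\pi_*R)\langle3\rangle\bigr).$$
For example, $DK(KU)$ is the $K$-theory of $\ZZ[s^{\pm1}]$ with
$s$ in degree 6. The theorem applies equally to $ku$, $MU$, the
Morava $K$- and $E$-theories, and Schlichting's categories. It
resembles Franke's algebraicity theorem~\cite{F,PP} in that the
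$k$-invariants of $R$ play no part. However, no sparseness of
$\pi_*R$ is needed, and the algebra that appears is not Franke's
model. The theorem also shows that $DK$ is not simply a quotient
of $K$: classes which the comparison map destroys come back in
higher degrees.

We deduce this from a formula valid for every idempotent complete
stable $\cc C$ (Theorem~\ref{cof}). It is a cofibre sequence
   $$K(\cc A;\phi[3])\longrightarrow K^\oplus(h\cc C)\longrightarrow DK(\cc C).$$
Here $h\cc C$ is the homotopy category with split exact sequences,
$\cc A$ is its Freyd abelian envelope, $\phi$ is induced by
$\Sigma^{-1}$, and the first term is $K$-theory with coefficients
in the sense of Dundas and McCarthy~\cite{DM}. Both theorems are
proved for the $n$-derivators of Raptis~\cite{R}, where the factor
3 becomes $(n+2)/n$.

The tripling also occurs for exact categories. We determine the
derivator $K$-theory of the projective modules over the dual
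numbers $k[\epsilon]$ for every field $k$ (Theorem~\ref{dual}).
For $k=\QQ$ the relative Quillen $K$-groups are copies of $\QQ$ in
degrees $1,3,5,\ldots$, and the relative derivator $K$-groups are
copies of $\QQ$ in degrees $1,7,13,\ldots$.

The method is to write $DK(\cc C)$ as the realization of a
simplicial spectrum whose terms are the Waldhausen $K$-theories of
local systems on wedges of 2-spheres. Each term is then resolved
as in Auslander's formula. Resolutions of this kind were used in
$K$-theory by Neeman~\cite{N2} and by Ramzi, Sosnilo and
Winges~\cite{RSW}, and they are closely related to the
deformations of~\cite{PP}.

\subsubsection*{Organization of the paper}
Section~\ref{prelim} recalls the results on $K$-theory that we use
and proves some lemmas on endomorphisms and local systems. The
cofibre sequence is constructed in section~\ref{seccof}.
Section~\ref{sectriple} contains the main theorem and its
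applications, and section~\ref{secdual} treats the dual numbers.
The Addendum matches our definition of $DK$ with the definition by
derivators.

\section{Stable categories, endomorphisms, local systems}\label{prelim}

We write $\Map$ for mapping spaces, $\map$ for mapping spectra,
$\cc E^\simeq$ for the core of an $\infty$-category, $h_n\cc E$
for its homotopy $n$-category, and $h=h_1$. Degrees are
homological. An integer $n\ge1$ is fixed throughout; ordinary
derivators correspond to $n=1$.

\subsection{Definition of the $K$-theories}

Let $\cc E$ be a small exact $\infty$-category~\cite{Ba}. Direct
sum makes $|S_\bullet\cc E^\simeq|$ a connected $E_\infty$-space,
and $K(\cc E)$ is the desuspension of the corresponding spectrum.
In a stable $\infty$-category all cofibre sequences are exact. An
additive $\infty$-category $\cc F$ can be given the split exact
structure, and we then write $K^\oplus(\cc F)$.

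\begin{defs}
Let $\cc C$ be a small stable $\infty$-category. We denote by
$DK^{(n)}(\cc C)$ the connective spectrum obtained in the same way
from $|\tau_{\le n}(S_\bullet\cc C^\simeq)|$, the truncation being
applied in each simplicial degree. Truncation defines the
{\it comparison map\/} $K(\cc C)\to DK^{(n)}(\cc C)$. We put
$DK=DK^{(1)}$. For a ring spectrum $R$ we write $K(R)$ and
$DK^{(n)}(R)$ for the values on the $\infty$-category $\Perf R$ of
perfect right modules.
\end{defs}

Besides additivity and Quillen's resolution, d\'evissage and
localization theorems~\cite{Q}, we use four results.

\medskip\noindent
(K1) {\it Stable envelopes}~\cite{Kl,SW}. There is an exact functor
$\cc E\to\St\cc E$ to a stable $\infty$-category such that exact
functors from $\cc E$ to any stable $\infty$-category extend
uniquely to $\St\cc E$. It induces an equivalence on $K$. If
$\cc E$ is an ordinary exact category, then $\St\cc E=D^b(\cc E)$.
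If $\cc F$ is additive, idempotent complete and split exact, then
$\St\cc F$ is the stable subcategory of
$\Mod\cc F=\Fun^\oplus(\cc F^\op,\mathrm{Sp})$ generated by the
connective representable functors. It has a bounded weight
structure with heart $\cc F$.

\medskip\noindent
(K2) {\it Heart structures\/} (Saunier; see~\cite{SW}). Let
$\cc Y_{\ge0}$ and $\cc Y_{\le0}$ be extension closed full
subcategories of a stable $\infty$-category $\cc Y$, closed under
finite colimits and finite limits respectively. Suppose that every
object $Z$ has a shift in $\cc Y_{\ge0}$, has a shift in
$\cc Y_{\le0}$, and sits in a cofibre sequence
$Z'\to Z\to\Sigma Z''$ with $Z'\in\cc Y_{\le0}$ and
$Z''\in\cc Y_{\ge0}$. Then
$\St(\cc Y_{\ge0}\cap\cc Y_{\le0})\simeq\cc Y$. A bounded weight
structure is such a pair for which, in addition, $\map(Z',Z'')$ is
connective whenever $Z'\in\cc Y_{\le0}$ and $Z''\in\cc Y_{\ge0}$.

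\medskip\noindent
(K3) {\it Theorem of the heart}~\cite{Ba}. The inclusion of the
heart of a bounded $t$-structure induces an equivalence on $K$.

\medskip\noindent
(K4) {\it Localization}~\cite{W2,HLS}. If an exact functor
$q:\cc Y\to\cc C$ of stable $\infty$-categories induces an
equivalence $\cc Y/\ker q\simeq\cc C$, then
$K(\ker q)\to K(\cc Y)\to K(\cc C)$ is a cofibre sequence of
spectra.

\subsection{Categories of endomorphisms}

Let $G$ be an exact endofunctor of a stable $\infty$-category
$\cc Y$. The pairs $(Z,\,x:Z\to GZ)$ form a stable
$\infty$-category $\End(\cc Y;G)$, in which
   \begin{equation}\label{maps}
    \map((Z,x),(Z',x'))=\fib\bigl(\map(Z,Z')\to\map(Z,GZ')\bigr).
   \end{equation}
For an extension closed $\cc F\subset\cc Y$, the pairs with
$Z\in\cc F$ form an exact $\infty$-category $\End(\cc F;G)$. The
next lemma is a standard use of heart structures.

\begin{lem}\label{cells}
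Suppose that $\cc Y$ has a bounded weight structure with heart
$\cc F$ and that $G$ preserves $\cc Y_{\ge0}$. Then
$\St\End(\cc F;G)\simeq\End(\cc Y;G)$.
\end{lem}

\begin{proof}
We apply (K2) to $\End(\cc Y_{\ge0};G)$ and
$\End(\cc Y_{\le0};G)$. Only the decompositions need to be
checked. Given $(Z,x)$, choose a weight decomposition
$Z'\to Z\to\Sigma Z''$. The composite
$Z'\to Z\to GZ\to\Sigma GZ''$ is null because
$GZ''\in\cc Y_{\ge0}$. A null-homotopy gives $x':Z'\to GZ'$ and a
map $(Z',x')\to(Z,x)$, whose cofibre has underlying object
$\Sigma Z''$.
\end{proof}

Now let $\phi$ be an autoequivalence of an abelian category
$\cc A$. For a finitely generated free abelian group $V$, the
pairs $(M,\,x:M\to\phi M\otimes V)$ form an abelian category
$\End(\cc A;\phi\otimes V)$, which is covariant in $V$.

\begin{defs}
For $d\ge1$ let $V(d)_m$ be the group of normalized integral
$d$-cocycles on $\Delta^m$, so that $V(d)_\bullet$ is the standard
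model of $K(\ZZ,d)$. Following~\cite{DM}, put
   $$K(\cc A;\phi[d])=|K(\End(\cc A;\phi\otimes V(d)_\bullet))|.$$
The inclusion $K(\cc A)\to K(\cc A;\phi[d])$ of the 0-simplices is
split by forgetting $x$. Its cofibre is denoted by
$\wt K(\cc A;\phi[d])$.
\end{defs}

The proof of the next lemma adapts the argument by which Dundas
and McCarthy identify the $K$-theory of a square-zero extension.

\begin{lem}\label{real}
Suppose that every object of $\cc A$ has a finite projective
resolution, and put $\cc D=D^b(\cc A)$. Then
$K(\cc A;\phi[d])\simeq K(\End(\cc D;\Sigma^d\phi))$, compatibly
with the forgetful maps to $K(\cc A)\simeq K(\cc D)$.
\end{lem}

\begin{proof}
Let $\cc P\subset\cc A$ be the projectives, so that
$\cc D=\St\cc P$. If $P\to M$ is an epimorphism with $P\in\cc P$,
then any $x:M\to\phi M\otimes V$ lifts to $P$. By the resolution
theorem we may therefore replace $\End(\cc A;\phi\otimes V)$ by
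$\End(\cc P;\phi\otimes V)$. By Lemma~\ref{cells} and (K1) we may
replace $\End(\cc D;\Sigma^d\phi)$ by $\End(\cc P;\Sigma^d\phi)$.

The colimit cone $V(d)_\bullet\to\Sigma^d\ZZ$ gives, for each $m$,
a map
   $$|S_m\End(\cc P;\phi\otimes V(d)_\bullet)^\simeq|
     \longrightarrow S_m\End(\cc P;\Sigma^d\phi)^\simeq$$
over $S_m\cc P^\simeq$. It suffices to show that it is an
equivalence on the fibres over each $P\in S_m\cc P$. The
filtration of $P$ splits, so $\map(P,\phi P)$, computed in
$S_m\cc D$, is a discrete abelian group $H$. The map on fibres is
$|H\otimes V(d)_\bullet|\to K(H,d)$, which is an equivalence.
\end{proof}

\subsection{Replacing truncations by local systems}

Let $T^m=\sk_{n+1}\Delta^m$, regarded as an unpointed space. It is
a finite, possibly trivial, wedge of $(n+1)$-spheres, and
$T^\bullet$ is a cosimplicial space. Since $\Delta^m$ is acyclic,
the coboundary gives an isomorphism of simplicial abelian groups
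   \begin{equation}\label{coh}
    H^{n+1}(T^\bullet;\ZZ)\cong V(n+2)_\bullet.
   \end{equation}
This is where the number $n+2$ enters.

\begin{lem}\label{trunc}
For every space $X$, the natural maps
$\Map(T^m,X)\to\Map(T^m,\tau_{\le n}X)\simeq\tau_{\le n}X$ induce
an equivalence $|\Map(T^\bullet,X)|\simeq\tau_{\le n}X$.
\end{lem}

\begin{proof}
Realization commutes with passage to the fibres over
$\tau_{\le n}X$, so we may assume that $X$ is $n$-connected. The
$m$th matching map of $\Map(T^\bullet,X)$ is
   $$\Map(\sk_{n+1}\Delta^m,X)\longrightarrow\Map(\sk_{n+1}\partial\Delta^m,X).$$
For $m\ge n+2$ it is the identity. For $m\le n+1$ it is surjective
on $\pi_0$, since every map $\partial\Delta^m\to X$ extends over
$\Delta^m$. Thus $\Map(T^\bullet,X)$ is a hypercover of the point,
and its realization is contractible~\cite[\S6.5.3]{Lu}.
\end{proof}

We give $\Fun(T,\cc E)$ the pointwise exact structure.

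\begin{cor}\label{local}
$(1)$ If $\cc C$ is stable, then
$DK^{(n)}(\cc C)\simeq|K(\Fun(T^\bullet,\cc C))|$, and the
comparison map is the inclusion of the $0$-simplices.

$(2)$ If $\cc F$ is additive and split exact, then the functors
$\Fun(T^m,\cc F)\to\Fun(T^m,h_n\cc F)\simeq h_n\cc F$ induce
$|K(\Fun(T^\bullet,\cc F))|\simeq K^\oplus(h_n\cc F)$.
\end{cor}

\begin{proof}
We have $S_m\Fun(T,\cc E)^\simeq=\Map(T,S_m\cc E^\simeq)$, and
realizations of connective spectra are computed on underlying
spaces. So Lemma~\ref{trunc} gives (1). For (2) we need in
addition that $h_nS_m\cc F\to S_mh_n\cc F$ is an equivalence. On
both sides every filtered object splits, and the space of maps
from $P$ to $Q$ is $\prod_j\Map(P_{j-1,j},Q_{0,j})$. The claim
follows because truncation preserves finite products.
\end{proof}

Let $T$ be a finite wedge of $(n+1)$-spheres, $t\in T$, and
$X\in\Fun(T,\cc C)$ with $\cc C$ stable. The {\it monodromy\/} of
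$X$ is the homomorphism $\alpha\mapsto x_\alpha$ given by
   $$\pi_{n+1}(T,t)\to\pi_{n+1}(\cc C^\simeq,X_t)
     =\pi_n(\Map(X_t,X_t),\id)\cong[X_t,\Sigma^{-n}X_t],$$
where the last isomorphism subtracts the identity. It is
compatible with maps of local systems, with pullback along maps
$T'\to T$, and with transport along paths.

\begin{lem}\label{james}
Let $\alpha_1,\ldots,\alpha_l$ be a basis of $\pi_{n+1}(T,t)$.
There is an equivalence
$\Fun(T,\cc C)\simeq\End(\cc C;(\Sigma^{-n})^{\oplus l})$ taking
$X$ to $(X_t,(x_{\alpha_i}))$.
\end{lem}

\begin{proof}
Local systems on $T$ are objects with an action of
$\Sigma^\infty_+\Omega_tT$. By James's theorem this is the free
associative ring spectrum on the $l$ classes $\alpha_i-1$ of
degree $n$. An action of it on $X_t$ amounts to $l$ maps
$\Sigma^nX_t\to X_t$.
\end{proof}

This equivalence is not natural in the unpointed space $T$. We
shall use it only to verify properties of functors which have
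been defined without it.

\section{The cofibre theorem}\label{seccof}

Let $\cc C$ be a small idempotent complete stable
$\infty$-category. Let $\cc F\subset\cc C$ be a full additive
subcategory, closed under retracts, with $\Sigma^n\cc F=\cc F$. We
give $\cc F$ the split exact structure and put
$\cc Y=\St\cc F\subset\Mod\cc F$. The inclusion of $\cc F$ in
$\cc C$ extends to an adjunction
   $$q:\Mod\cc F\rightleftarrows\Ind\cc C:y,\qquad yX=\map(-,X)|_{\cc F}.$$
Put $\nu X=\tau_{\ge0}yX$. The autoequivalence $\Sigma^{-n}$ of
$\cc F$ extends to a $t$-exact autoequivalence $\phi$ of
$\Mod\cc F$. The functors $q$ and $y$ intertwine $\phi$ and
$\Sigma^{-n}$. Let $\cc A$ be the category of finitely presented
additive functors $(h\cc F)^\op\to\mathrm{Ab}$, regarded as
discrete objects of $\Mod\cc F$.

\begin{defs}
The subcategory $\cc F$ is {\it resolving\/} if it generates
$\cc C$ as a thick subcategory and $\nu X\in\cc Y$ for all
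$X\in\cc C$.
\end{defs}

The subcategory $\cc F=\cc C$ is always resolving. In that case
$\cc A$ is the Freyd envelope of $h\cc C$~\cite{Fr}.

\begin{thm}\label{cof}
Let $\cc F\subset\cc C$ be resolving. Then $\cc A$ is abelian, and
there is a map of cofibre sequences
   $$\begin{CD}
      K(\cc A)@>>>K^\oplus(\cc F)@>>>K(\cc C)\\
      @VVV@VVV@VVV\\
      K(\cc A;\phi[n+2])@>>>K^\oplus(h_n\cc F)@>>>DK^{(n)}(\cc C)
     \end{CD}$$
whose vertical arrows are the canonical ones.
\end{thm}

For $\cc F=\cc C$ the upper row comes from the Verdier sequence
studied in~\cite{RSW}. The lower row is the new one. We prove the
theorem after two preparatory statements.

\begin{lem}\label{basic}
Let $\cc F$ be resolving.

$(1)$ The category $\cc A$ is abelian, it is contained in $\cc Y$,
and it contains the homotopy modules of all objects of $\cc Y$.
Hence the bounded objects of $\cc Y$ form a stable subcategory
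$\cc N$ with a bounded $t$-structure whose heart is $\cc A$.

$(2)$ The kernel of $q:\cc Y\to\cc C$ is $\cc N$.

$(3)$ For $X\in\cc C$ and $j\in\ZZ$, the module $\tau_{\ge-j}yX$
lies in $\cc Y$, and $q(\tau_{\ge-j}yX)\to X$ is an equivalence.
\end{lem}

\begin{proof}
(1) For $X\in\cc C$ the module $\nu X$ is compact and connective,
so $\pi_0\nu X$ is finitely presented. Taking for $X$ the fibre of
a map $f:P_1\to P_0$ in $\cc F$, we see that $h\cc F$ has weak
kernels. Therefore $\cc A$ is closed under kernels, cokernels and
extensions among all discrete modules. Since
$\pi_i\nu P=\pi_0\nu\Sigma^{-i}P$ lies in $\cc A$ for $P\in\cc F$
and $i\ge0$, so do the homotopy modules of all objects of $\cc Y$.
If $M$ is the cokernel of $\pi_0\nu f$, there is a cofibre
sequence
   $$\nu(\fib f)\longrightarrow\fib(\nu f)\longrightarrow\Sigma^{-1}M.$$
Thus $M\in\cc Y$.

(2) We have $\pi_{i+n}yX=\phi\,\pi_iyX$. So if $yX$ is bounded
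above, then $yX=0$, and then $X=0$ because $\cc F$ generates. The
fibre of the unit $Z\to yqZ$ is bounded above when $Z=\nu P$ with
$P\in\cc F$, hence for all $Z\in\cc Y$. It follows that $Z$ is
bounded above if and only if $qZ=0$. All objects of $\cc Y$ are
bounded below.

(3) The module $Z=\tau_{\ge-j}yX=\Sigma^{-j}\nu\Sigma^jX$ lies in
$\cc Y$. Both $Z\to yqZ$ and $Z\to yX$ are isomorphisms on
homotopy modules in high degrees. So $y$ takes the cofibre of
$qZ\to X$ to a module which is bounded above, and this cofibre is
zero.
\end{proof}

For a finite wedge $T$ of $(n+1)$-spheres put
$\cc A_T=\End(\cc A;\phi\otimes H^{n+1}(T;\ZZ))$.

\begin{prop}\label{family}
There is a cofibre sequence
   $$K(\cc A_T)\longrightarrow K(\Fun(T,\cc F))\longrightarrow K(\Fun(T,\cc C))$$
which is natural in the unpointed space $T$.
\end{prop}

\begin{proof}
We begin with the natural constructions. Put
$\cc Y_T=\St\Fun(T,\cc F)$. By (K1), the inclusions of $\cc F$ in
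$\cc C$ and in $\cc Y$ give exact functors
   $$q_T:\cc Y_T\to\Fun(T,\cc C),\qquad e_T:\cc Y_T\to\Fun(T,\cc Y).$$
Let $\cc B_T\subset\cc Y_T$ be the preimage of $\Fun(T,\cc A)$
under $e_T$.

As $T$ is simply connected, $\pi_0\nu$ gives a functor
$\Fun(T,\cc F)\to\Fun(T,\cc A)\simeq\cc A$. The group
$\pi_{n+1}T$ is dual to $H^{n+1}(T;\ZZ)$, so monodromy lifts this
functor to an exact functor $\mu_T:\Fun(T,\cc F)\to\cc A_T$. The
lift is natural in $T$. Indeed, monodromy is compatible with
pullback, and no further coherence data are needed because
$\cc A_T\to\cc A$ is a faithful functor of ordinary categories. We
obtain a natural functor
   $$\eta_T:\cc B_T\subset\cc Y_T\xrightarrow{\St\mu_T}D^b(\cc A_T)
     \xrightarrow{H_0}\cc A_T.$$
By (K1), (K3) and (K4), it is enough to prove the following for
each fixed $T$:
\begin{itemize}
\item[(a)] $q_T$ induces an equivalence
$\cc Y_T/\ker q_T\simeq\Fun(T,\cc C)$;
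\item[(b)] $\cc B_T$ is the heart of a bounded $t$-structure on
$\ker q_T$;
\item[(c)] $\eta_T$ is an equivalence.
\end{itemize}

Choose $t\in T$ and a basis of $\pi_{n+1}T$ with $l$ elements.
Write $G$ both for $\phi^{\oplus l}$ and for
$(\Sigma^{-n})^{\oplus l}$. Lemma~\ref{james} identifies
$\Fun(T,\cc C)$ with $\End(\cc C;G)$. Since $G$ preserves $\cc F$,
it also identifies $\Fun(T,\cc F)$ with
$\End(\cc F;G)\subset\End(\cc Y;G)$. In both of these categories a
sequence is exact precisely when the underlying sequence in
$\cc F$ is split exact. Thus $\cc Y_T\simeq\End(\cc Y;G)$ by
Lemma~\ref{cells}. Under this equivalence $q_T$ is induced by $q$,
and $e_T$ followed by evaluation at $t$ is the forgetful functor,
because this is so on $\Fun(T,\cc F)$.

(a) The adjunction $(q,y)$ and the truncation functors commute
with $G$, so they pass to categories of endomorphisms. By
Lemma~\ref{basic}(3), each $X\in\End(\cc C;G)$ is the image of
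$\nu X\in\End(\cc Y;G)$. Let $Z,Z'\in\End(\cc Y;G)$ and put
$Z_j=\tau_{\ge-j}yqZ$. For large $j$ the unit factors through a
map $Z\to Z_j$ in $\End(\cc Y;G)$, which $q$ takes to an
equivalence. By~\eqref{maps} and the compactness of the objects of
$\cc Y$,
   $$\colim_j\map(Z',Z_j)\simeq\map(Z',yqZ)\simeq\map(qZ',qZ).$$
Hence every map $qZ'\to qZ$ is represented by a fraction
$Z'\to Z_j\leftarrow Z$, and every map $Z'\to Z$ killed by $q$
becomes null in some $Z_j$. This proves (a).

(b) By Lemma~\ref{basic}(2) we have $\ker q_T=\End(\cc N;G)$. As
$G$ is $t$-exact, the bounded $t$-structure of $\cc N$ lifts to
$\End(\cc N;G)$. Its heart is $\End(\cc A;G)=\cc B_T$.

(c) Let $r:\cc Y\to D^b(\cc A)$ be the exact extension of
$P\mapsto\pi_0\nu P$. It is base change along $\cc F\to h\cc F$,
so it commutes with $\phi$, and $H_0(rZ)=\pi_0Z$ for connective
$Z$. The inclusion of $\cc A_T=\End(\cc A;G)$ extends to a
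$t$-exact functor $D^b(\cc A_T)\to\End(D^b(\cc A);G)$. Its
composite with $\St\mu_T$ agrees with the functor induced by $r$
on $\End(\cc F;G)$, and hence on $\End(\cc Y;G)$. Applying $H_0$,
we find that $\eta_T$ is the identity functor of $\End(\cc A;G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cof}]
Apply Proposition~\ref{family} to $T^\bullet$ and realize.
By~\eqref{coh} and Corollary~\ref{local} the result is the lower
row. The upper row is the sequence of 0-simplices.
\end{proof}

\section{Derivators associated to regular ring spectra}\label{sectriple}

\begin{defs}
A $\ZZ$-graded ring $\Lambda$ is {\it regular\/} if every finitely
presented graded right $\Lambda$-module has a finite resolution by
finitely generated graded projective modules. For $d\ge1$ we
denote by $\Lambda\langle d\rangle$ the graded ring with
$\Lambda_i$ in degree $di$ and zero elsewhere, regarded also as a
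dg algebra with zero differential.
\end{defs}

A regular ring is coherent, but it need not be noetherian or
commutative. In this section $\Lambda$ is regular, $\cc A$ is the
abelian category of finitely presented graded $\Lambda$-modules,
$\cc P\subset\cc A$ consists of the projectives,
$\cc D=D^b(\cc A)$, and $(\phi M)_i=M_{i+1}$. Lemma~\ref{free} will
show that this agrees with the notation of section~\ref{seccof}.
The cofibre of a self-map $f$ of $K(\cc A)$ is written
$K(\cc A)/f$.

\begin{thm}[Tripling]\label{triple}
Let $R$ be an associative ring spectrum with
$\pi_*R\cong\Lambda\langle n\rangle$, where $\Lambda$ is regular.
Then there is an equivalence of spectra
   $$DK^{(n)}(R)\simeq K(\Lambda\langle n+2\rangle).$$
In particular, $DK(R)\simeq K((\pi_*R)\langle3\rangle)$ for every
ring spectrum $R$ whose homotopy ring is regular.
\end{thm}

We shall decompose the two sides separately. Let
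$\cc F\subset\Perf R$ consist of the retracts of finite sums of
modules $\Sigma^{ni}R$, $i\in\ZZ$.

\begin{lem}\label{free}
The functor $\pi_{n*}$ is an equivalence
$h_n\cc F=h\cc F\simeq\cc P$ which takes $\Sigma^{-n}$ to $\phi$.
The subcategory $\cc F$ is resolving, and it generates $\Perf R$
as a stable subcategory.
\end{lem}

\begin{proof}
The functor $\pi_{n*}$ is fully faithful on the homotopy category
of free modules, and idempotents split on both sides. The mapping
spectra between objects of $\cc F$ have homotopy only in degrees
divisible by $n$. This gives the first assertion. It also shows
that a module $Q=\bigoplus_{0\le i<n}\Sigma^iP_i$ with
$P_i\in\cc F$ has $\nu Q=\bigoplus\Sigma^i\nu P_i\in\cc Y$.

Let $X$ be perfect. By coherence $\pi_*X$ is finitely presented,
and we use induction on its projective dimension. If it is
projective, then $X$ is equivalent to some $Q$ as above. Otherwise
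choose $Q\to X$ surjective on homotopy groups, with fibre $X'$.
Then $\pi_*X'$ has smaller projective dimension and
$\nu X'\to\nu Q\to\nu X$ is a cofibre sequence. So
$\nu X\in\cc Y$, and $X$ lies in the stable subcategory generated
by $\cc F$.
\end{proof}

\begin{prop}\label{left}
There is an equivalence
   $$DK^{(n)}(R)\simeq K(\cc A)/(1-(-1)^n\phi)\ \oplus\ \Sigma\wt K(\cc A;\phi[n+2]).$$
The comparison map from $K(R)$ factors through the first summand.
\end{prop}

\begin{proof}
We use the notation of the proof of Proposition~\ref{family}. By
Lemma~\ref{free} we have $\St(h_n\cc F)=\cc D$. So $DK^{(n)}(R)$
is the cofibre of the map $|K(\cc B_{T^\bullet})|\to K(\cc D)$
obtained by restricting the functors
   $$r_T:\cc Y_T\longrightarrow\St\Fun(T,h\cc F)\simeq\cc D.$$
For $T$ a point this functor is $r:\cc Y\to\cc D$.

Let $c_T:\cc D\to\Fun(T,\cc D)$ be the constant diagram functor,
and let $u_T:\cc B_T\to\Fun(T,\cc A)\simeq\cc A$ be the
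restriction of $e_T$. The functors $c_Tr_T$ and $\Fun(T,r)e_T$ are
equivalent, naturally in $T$, because both extend
$\Fun(T,\cc F)\to\Fun(T,h\cc F)\to\Fun(T,\cc D)$. Restricting to
$\cc B_T$ gives a natural equivalence
   $$c_T\circ r_T|_{\cc B_T}\simeq c_T\circ r|_{\cc A}\circ u_T.$$
The pointwise $t$-structure on $\Fun(T,\cc D)$ is bounded and has
heart $\Fun(T,\cc A)\simeq\cc A$. Hence $K(c_T)$ is an equivalence
by (K3), and we may cancel it. Our map is therefore the composite
   $$|K(\cc B_{T^\bullet})|\xrightarrow{\ u\ }K(\cc A)
     \xrightarrow{K(r|_{\cc A})}K(\cc D).$$
Here $u$ is a retraction onto the 0-simplices, so its fibre is
$\wt K(\cc A;\phi[n+2])$. The cofibre of the composite is thus the
sum of $\Sigma\wt K(\cc A;\phi[n+2])$ and the cofibre of
$K(r|_{\cc A})$. By Theorem~\ref{cof} the comparison map factors
through the latter.

It remains to compute $K(r|_{\cc A})$. For $P\in\cc F$ we have
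$\tau_{\ge1}\nu P=\tau_{\ge n}yP=\Sigma^n\phi\nu P$. By (K1) this
yields a natural cofibre sequence of $\cc F$-modules
   $$\Sigma^n\phi Z\longrightarrow Z\longrightarrow rZ,\qquad Z\in\cc Y.$$
For $M\in\cc A$ it shows that $H_0(rM)=M$ and
$H_{n+1}(rM)=\phi M$, naturally in $M$, and that $rM$ has no other
homology. Truncation in $\cc D$ now gives a cofibre sequence
$\Sigma^{n+1}\phi M\to rM\to M$ of exact functors
$\cc A\to\cc D$. By additivity, $K(r|_{\cc A})=1-(-1)^n\phi$ under
the equivalence $K(\cc D)\simeq K(\cc A)$.
\end{proof}

The next statement is a graded form of the Bass--Heller--Swan
theorem. The use of a $t$-structure on the coconnective half
follows Burklund and Levy~\cite{BL}.

\begin{prop}\label{right}
For every $d\ge2$ there is an equivalence
   $$K(\Lambda\langle d\rangle)\simeq K(\cc A)/(1-(-1)^d\phi)\ \oplus\ \Sigma\wt K(\cc A;\phi[d]).$$
\end{prop}

\begin{proof}
Put $\psi=\Sigma^d\phi$, and call the grading of $\Lambda$ the
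weight. Let $\theta$ be a central variable of weight 1 and
homological degree $-d$. Then $\End(\Ind\cc D;\psi)$ is the
derived $\infty$-category of weight graded dg modules over
$\Lambda[\theta]$. The forgetful functor to $\Ind\cc D$ has a left
adjoint $a$, and $aX$ has underlying object
$\bigoplus_{j\ge0}\psi^{-j}X$. Every module has the natural
resolution
   \begin{equation}\label{res}
    a\psi^{-1}X\longrightarrow aX\longrightarrow(X,x).
   \end{equation}
Let $\cc Z$ be the stable subcategory generated by $a\cc A$. Its
objects are compact, and it contains $\End(\cc D;\psi)$
by~\eqref{res}.

For $M,N\in\cc A$ we have
$\map(aM,aN)=\bigoplus_{j\ge0}\map(M,\psi^{-j}N)$, and the terms
with $j\ge1$ have homotopy only in degrees $\le-2$. So $a$ is
fully faithful on $\cc A$ and bijective on $\Ext^1$, and there are
no negative Ext groups between objects of $a\cc A$. For $f$ in
$\cc A$, the cofibre of $af$ is an extension of
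$a(\mathrm{coker}f)$ by $\Sigma a(\ker f)$. Thus $a\cc A$ is an
extension closed admissible abelian subcategory, and it is the
heart of a bounded $t$-structure on $\cc Z$
by~\cite[1.3.13--1.3.14]{BBD}. By (K3), $a$ induces an equivalence
$K(\cc D)\simeq K(\cc Z)$.

Now invert $\theta$. Weight graded dg modules over
$\Lambda[\theta^{\pm1}]$ are the same as dg modules over its part
of weight zero, which is
$\bigoplus_i\Lambda_i\theta^{-i}=\Lambda\langle d\rangle$. The
kernel of the localization is generated by the compact objects
$(P,0)$ with $P\in\cc P$. Every map $P\to\psi P$ is null, so by
Lemma~\ref{cells} these objects generate the thick subcategory
$\End(\cc D;\psi)$. By the Thomason--Neeman theorem~\cite{N1}, the
functor
   $$\cc Z/\End(\cc D;\psi)\longrightarrow\Perf\Lambda\langle d\rangle$$
is fully faithful. Its image contains the modules coming from
$\cc P$. It is therefore an equivalence, by Lemma~\ref{free}
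applied to $\Lambda\langle d\rangle$ with $d$ in place of $n$.

From (K4) we get a cofibre sequence
   $$K(\End(\cc D;\psi))\longrightarrow K(\cc D)\longrightarrow K(\Lambda\langle d\rangle).$$
By~\eqref{res} and additivity, the first arrow is the forgetful
map followed by $1-\psi^{-1}$. The forgetful map has a section,
and its fibre is $\wt K(\cc A;\phi[d])$ by Lemma~\ref{real}.
Finally, $1-\psi^{-1}$ and $1-\psi=1-(-1)^d\phi$ differ by an
automorphism of $K(\cc D)$, so they have equivalent cofibres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triple}]
Compare Proposition~\ref{left} with Proposition~\ref{right} for
$d=n+2$.
\end{proof}

We turn to the applications. We write $s_d$ for a polynomial
variable of degree $d$, with no relation imposed when $d$ is odd.

\begin{cor}
There are equivalences
   \begin{gather*}
    DK(ku)\simeq K(\ZZ[s_6]),\qquad DK(KU)\simeq K(\ZZ[s_6^{\pm1}]),\\
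    DK(MU)\simeq K(\ZZ[s_6,s_{12},s_{18},\ldots]),\\
    DK(K(m))\simeq K(\FF_p[s_{6(p^m-1)}^{\pm1}]),\qquad
    DK(E_m)\simeq K((\pi_0E_m)[s_6^{\pm1}]).
   \end{gather*}
The last two hold for all primes $p$, all heights $m\ge1$, and all
associative multiplications on the Morava $K$-theory $K(m)$. For
$2$-derivators one has $DK^{(2)}(KU)\simeq K(\ZZ[s_4^{\pm1}])$.
\end{cor}

\begin{proof}
All the homotopy rings are regular. For $MU$ note that a finitely
presented module is extended from a polynomial ring in finitely
many variables.
\end{proof}

The next corollary gives the common value whose existence was
proved in~\cite{MR1}.

\begin{cor}
The stable categories of finitely generated modules over $\ZZ/p^2$
and over $\FF_p[\epsilon]/\epsilon^2$ both have derivator
$K$-theory $K(\FF_p[s_3^{\pm1}])$.
\end{cor}

\begin{proof}
Each is the category of perfect modules over a dg algebra with
homology $\FF_p[s_1^{\pm1}]$; see~\cite{DS}.
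\end{proof}

\begin{cor}\label{first}
In Theorem~\ref{triple} suppose that $R$ is connective, and let
$j\ge1$ be such that $\Lambda_i=0$ for $0<i<j$. Then
   $$DK^{(n)}_i(R)\cong\begin{cases}
      K_i(\Lambda_0),& i\le(n+2)j,\\
      K_i(\Lambda_0)\oplus\Lambda_j/[\Lambda_0,\Lambda_j],& i=(n+2)j+1.
     \end{cases}$$
\end{cor}

\begin{proof}
The map $\Lambda\langle d\rangle\to\Lambda_0$ has a section.
By~\cite[\S1]{W1}, its relative $K$-groups vanish in degrees
$\le dj$, and the next one is $\Lambda_j/[\Lambda_0,\Lambda_j]$.
Take $d=n+2$.
\end{proof}

For example, $DK_i(ku)\cong K_i(\ZZ)$ for $i\le6$, and
$DK_7(ku)\cong K_7(\ZZ)\oplus\ZZ$.

Raptis~\cite{R} proved that $K\to DK^{(n)}$ is $(n+1)$-connected,
and he expected this to be optimal. It is optimal for every $n$.
Indeed, for $R=\FF_p[s_n]$ the computation above gives
$K_{n+1}(R)\cong K_{n+1}(\FF_p)\oplus\FF_p$ and
$DK^{(n)}_{n+1}(R)\cong K_{n+1}(\FF_p)$, and these finite groups
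have different orders.

\section{The derivator $K$-theory of the dual numbers}\label{secdual}

Let $k$ be a field and let $k[\epsilon]$ be the ring of dual
numbers. It is not regular, so Theorem~\ref{triple} does not
apply, but Theorem~\ref{cof} does. Write
$\wt K(k\oplus\Sigma^2k)$ for the $K$-theory, relative to $k$, of
the trivial square-zero extension of $k$ by a class of degree 2.

\begin{thm}\label{dual}
There is an equivalence
$DK(k[\epsilon])\simeq K(k)\oplus\Sigma^{-2}\wt K(k\oplus\Sigma^2k)$.
\end{thm}

\subsection{The computation}

Put $\cc C=\Perf k[\epsilon]$. The derived endomorphism algebra of
the $k[\epsilon]$-module $k$ is $k[t]$, with $t$ of degree $-1$.
The functor $\mathrm{RHom}(k,-)$ identifies $\cc C$ with the
$\infty$-category of dg $k[t]$-modules with finite-dimensional
homology. Let $\cc M$ be the category of finite-dimensional graded
$k[t]$-modules, with its shift $\phi$, and let $H:\cc C\to\cc M$
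be the homology functor. Since $k[t]$ is hereditary, every dg
module is formal, and there are natural exact sequences
   \begin{equation}\label{uct}
    0\to\Ext^1(HX,\phi HY)\to[X,Y]\to\Hom(HX,HY)\to0
   \end{equation}
whose left terms form a square-zero ideal. They are split by the
functor $\cc M\to\cc C$ that equips a module with the zero
differential. Thus $h\cc C$ is the trivial square-zero extension
of $\cc M$ by the bimodule $E=\Ext^1(-,\phi-)$.

The indecomposables of $\cc M$ are the modules $M_{a,j}$ of
dimension $j\ge1$ with one generator in degree $a$. They have
endomorphism ring $k$, and
   \begin{equation}\label{order}
    \begin{aligned}
     \Hom(M_{a,j},M_{b,l})\ne0&\ \Longrightarrow\ a<b,\text{ or }a=b\text{ and }j\ge l;\\
     \Hom(M_{a,j},\phi M_{b,l})\ne0&\ \Longrightarrow\ a<b.
    \end{aligned}
   \end{equation}

We apply Theorem~\ref{cof} with $n=1$ and $\cc F=\cc C$. So
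$\cc A$ is now the Freyd envelope of $h\cc C$.

\begin{lem}\label{relative}
$DK(\cc C)\simeq K(k)\oplus\fib\bigl(K^\oplus(h\cc C)\to K^\oplus(\cc M)\bigr)$.
\end{lem}

\begin{proof}
Each $M\in\cc A$ is the image of a map $[-,X]\to[-,Y]$. Hence
$\Hom(M,\phi^jM)$ embeds in $[X,\Sigma^{-j}Y]$, which vanishes for
large $j$. For $(M,x)\in\End(\cc A;\phi\otimes V)$, the kernels of
the iterates of $x$ therefore form a finite filtration on whose
quotients $x$ is zero. By d\'evissage
$K(\cc A;\phi[3])\simeq K(\cc A)$, and $DK(\cc C)$ is the cofibre
of $K(\cc A)\to K^\oplus(h\cc C)$. It suffices to show that the
composite
   \begin{equation}\label{sum}
    K(\cc A)\oplus K(k)\longrightarrow K^\oplus(h\cc C)\longrightarrow K^\oplus(\cc M)
   \end{equation}
is an equivalence, where $K(k)$ is mapped by means of the free
$k[\epsilon]$-modules.

The map $K^\oplus(\cc C)\to K(\cc C)$ has a section, given by the
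projective $k[\epsilon]$-modules. So the upper row of
Theorem~\ref{cof} shows that \eqref{sum} is bijective on $\pi_0$.
It is $K_*(k)$-linear on homotopy groups, since all the functors
involved are $k$-linear. By~\eqref{order} and additivity,
$K^\oplus_*(\cc M)=K^\oplus_0(\cc M)\otimes K_*(k)$. It remains to
prove the same for $\cc A$.

The homological functor $H$ extends to an exact functor
$\cc A\to\cc M$; let $\cc A_0$ be its kernel. An object of
$\cc A_0$ is the cokernel of a map $[-,X]\to[-,Y]$ with
$HX\to HY$ surjective. As $\Ext^1$ is right exact, \eqref{uct}
shows that its value on $M_{a,j}$ is the cokernel of
$\Hom(M_{a,j},HX)\to\Hom(M_{a,j},HY)$. This vanishes if
$(HY)_a=0$ or if $t^j$ kills $HX$, hence for all but finitely many
pairs $(a,j)$. So the objects of $\cc A_0$ have finite length. Its
simple objects are simple functors, and their endomorphism rings
are $k$.

The functor $\cc A/\cc A_0\to\cc M$ is exact and faithful. Hence a
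composition series of $X\in\cc M$ gives a filtration of $[-,X]$ in
$\cc A/\cc A_0$ with quotients $[-,M_{a,1}]$, and these quotients
are simple with endomorphism ring $k$. Every object is a quotient
of some $[-,X]$.

By d\'evissage, $K_*(\cc A_0)$ and $K_*(\cc A/\cc A_0)$ are thus
free $K_*(k)$-modules on generators of degree zero. The boundary
maps in the localization sequence vanish, because these generators
lift to $K_0(\cc A)$. We conclude that
$K_*(\cc A)=K_0(\cc A)\otimes K_*(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
Let $\cc G$ be a small stable $\infty$-category and $U$ a colimit
preserving endofunctor of $\Ind\cc G$. Denote by $\cc G\oplus U$
the $\infty$-category of compact modules over the trivial
square-zero monad $1\oplus U$, and put
   $$\Xi(\cc G;U)=\fib\bigl(\mathbb K(\cc G\oplus U)\to\mathbb K(\cc G)\bigr),$$
where $\mathbb K$ is nonconnective $K$-theory.

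\begin{sublem}
Let $\cc G'\subset\cc G$ be a thick subcategory such that $U$
preserves $\Ind\cc G'$, and let $U'$ and $U''$ be the functors
induced on $\Ind\cc G'$ and $\Ind(\cc G/\cc G')$. Then there is a
cofibre sequence
   $$\Xi(\cc G';U')\longrightarrow\Xi(\cc G;U)\longrightarrow\Xi(\cc G/\cc G';U'').$$
\end{sublem}

\begin{proof}
The projection $\Ind\cc G\to\Ind(\cc G/\cc G')$ commutes with the
monads. So it lifts to the categories of modules, together with
its fully faithful right adjoint. The kernel of the lift consists
of the modules over $1\oplus U'$, and it is generated by the free
modules on objects of $\cc G'$, which are compact. Now
apply~\cite{N1} and the localization theorem for
$\mathbb K$~\cite{BGT}.
\end{proof}

Let $\cc G$ be the stable envelope of $\cc M$ with the
{\it split\/} exact structure, and regard bimodules over $\cc M$
as endofunctors of $\Ind\cc G$. The non-positive $K$-groups of a
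connective ring spectrum depend only on its $\pi_0$
by~\cite[9.53]{BGT}, and they are insensitive to nilpotent ideals.
The same follows for additive $\infty$-categories by passing to
filtered colimits. Hence the fibre in Lemma~\ref{relative} is
$\Xi(\cc G;E)$, and $\Xi(D^b(k);\Sigma^2)=\wt K(k\oplus\Sigma^2k)$.
We connect these two spectra in three steps.

Let $\cc G'\subset\cc G$ consist of the acyclic complexes, so that
$\cc G/\cc G'=D^b(\cc M)$. Let $\Gamma$ be the colocalization of
$\Ind\cc G$ onto $\Ind\cc G'$. On representable modules,
   $$\Gamma\Hom(-,M)=\fib\bigl(\Hom(-,M)\to\mathrm{RHom}(-,M)\bigr)=\Sigma^{-2}\Ext^1(-,M).$$
Thus $E=\Sigma^2\Gamma\phi$. This functor restricts to
$\Sigma^2\phi$ on $\Ind\cc G'$ and induces zero on the quotient.
The sublemma gives
   $$\Xi(\cc G;E)\simeq\Xi(\cc G';\Sigma^2\phi).$$

Next, $\Xi(\cc G;\Sigma^2\phi)=0$. Indeed, by~\eqref{order} both
$\cc G$ and $\cc G\oplus\Sigma^2\phi$ have a semi-orthogonal
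decomposition indexed by $a\in\ZZ$, whose $a$th piece is generated
by the $M_{a,j}$, and the bimodule $\phi$ vanishes on each piece.
So the sublemma gives
   $$\Xi(\cc G';\Sigma^2\phi)\simeq\Sigma^{-1}\Xi(D^b(\cc M);\Sigma^2\phi).$$

Finally, let $\cc H$ be the $\infty$-category of perfect complexes
of graded $k[t]$-modules. The same argument, with the free module
on a generator of degree $a$ in place of the $M_{a,j}$, shows that
$\Xi(\cc H;\Sigma^2\phi)=0$. The category $D^b(\cc M)$ is the
$t$-power torsion part of $\cc H$. The quotient is $D^b(k)$, and
on it $t$ identifies $\phi$ with the identity. Hence
   $$\Xi(D^b(\cc M);\Sigma^2\phi)\simeq\Sigma^{-1}\Xi(D^b(k);\Sigma^2).$$
The three equivalences and Lemma~\ref{relative} prove the theorem.
\end{proof}

\begin{cor}
For $i\ge0$ one has $DK_i(\QQ[\epsilon])\cong K_i(\QQ)\oplus\QQ$
if $i\equiv1\pmod6$, and $DK_i(\QQ[\epsilon])\cong K_i(\QQ)$
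otherwise.
\end{cor}

\begin{proof}
By Goodwillie's theorem~\cite{Go}, the relative $K$-groups of
$\QQ\oplus\Sigma^e\QQ$, $e\ge0$, are its reduced cyclic homology
groups shifted up by one. These form the graded vector space
$\bigoplus_{j\ge1}((\Sigma^{e+1}\QQ)^{\otimes j})_{C_j}$. For even
$e$ it has one copy of $\QQ$ in each degree $(e+1)j$ with $j$ odd.
Take $e=2$ and subtract 2 from the degrees.
\end{proof}

The case $e=0$ of the same formula gives the relative Quillen
$K$-groups of $\QQ[\epsilon]$, which are $\QQ$ in every odd
degree. So the relative group $DK_{3i+1}$ is abstractly isomorphic
to the relative group $K_{i+1}$, and there are no other relative
groups.

\subsection{Questions}

Theorem~\ref{triple} is an equivalence of spectra, obtained by
comparing two decompositions. We have not shown that it respects
any further structure.

\begin{question}
If $R$ is a commutative ring spectrum with regular homotopy ring
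concentrated in even degrees, are $DK(R)$ and
$K((\pi_*R)\langle3\rangle)$ equivalent as ring spectra?
\end{question}

Theorem~\ref{cof} applies to finite spectra with $\cc F=\cc C$,
but we are unable to evaluate its terms in that case.

\begin{question}
What is the derivator $K$-theory of the sphere spectrum?
\end{question}

\section{Addendum}

Here we explain why $DK^{(n)}$ is the $K$-theory of derivators as
defined in~\cite{M,G1,G2,R}.

\subsection{The derivator of a stable $\infty$-category}

The derivator of $\cc C$ assigns to a finite direct category $I$
the category $\mathbf D_{\cc C}(I)=h\Fun(I,\cc C)$. An object of
$\mathbf D_{\cc C}(\Delta^1\times\Delta^1)$ is cocartesian if and
only if it is a pushout square in $\cc C$. The $n$-derivator
of~\cite{R} is $I\mapsto h_n\Fun(I,\cc C)$.

Suppose that $\cc C$ is the localization of a Waldhausen category
with factorizations, for example the bounded complexes in an exact
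category. Localization commutes with the formation of finite
direct diagrams~\cite[\S7.6]{Ci}. So $\mathbf D_{\cc C}$ is the
derivator attached to this Waldhausen category in~\cite{G2,MR1}.

\subsection{The $S_\bullet$-construction}

For a pointed derivator $\mathbf D$, the category $S_m\mathbf D$
consists of those $X\in\mathbf D(\Ar\Delta^m)$ which vanish on the
diagonal and whose restrictions to the squares
$(i,j),(i,l),(j,j),(j,l)$ are cocartesian. The $K$-theory space of
$\mathbf D$ is $\Omega|S_\bullet\mathbf D^\simeq|$, and the same
definition is used for $n$-derivators.

For the $n$-derivator of $\cc C$ these conditions single out the
full subcategory $h_nS_m\cc C$, whose core is
$\tau_{\le n}(S_m\cc C^\simeq)$. The $K$-theory space is therefore
$\Omega^\infty DK^{(n)}(\cc C)$; for $n=1$
compare~\cite[\S2]{MR1}. In particular, for an exact category
$\cc E$ the space called $DK(\cc E)$ in~\cite{G2} is
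$\Omega^\infty DK(D^b(\cc E))$. Theorem~\ref{dual} computes this
space for the finitely generated projective $k[\epsilon]$-modules.

\begin{thebibliography}{99}

\bibitem{Ba} C. Barwick, On exact $\infty$-categories and the Theorem of the Heart, Compos. Math. 151 (2015), 2160--2186.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem{BGT} A. Blumberg, D. Gepner, G. Tabuada, A universal characterization of higher algebraic $K$-theory, Geom. Topol. 17 (2013), 733--838.

\bibitem{BL} R. Burklund, I. Levy, On the $K$-theory of regular coconnective algebras, Selecta Math. 29 (2023); arXiv:2112.14723.

\bibitem{Ci} D.-C. Cisinski, Higher categories and homotopical algebra, Cambridge Univ. Press, 2019.

\bibitem{CN} D.-C. Cisinski, A. Neeman, Additivity for derivator $K$-theory, Adv. Math. 217 (2008), 1381--1475.

\bibitem{Co} I. Coley, The $K$-theory of left pointed derivators, arXiv:2009.09063.

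\bibitem{DS} D. Dugger, B. Shipley, A curious example of triangulated-equivalent model categories which are not Quillen equivalent, Algebr. Geom. Topol. 9 (2009), 135--166.

\bibitem{DM} B. I. Dundas, R. McCarthy, Stable $K$-theory and topological Hochschild homology, Ann. of Math. 140 (1994), 685--701.

\bibitem{F} J. Franke, Uniqueness theorems for certain triangulated categories possessing an Adams spectral sequence, preprint, 1996.

\bibitem{Fr} P. Freyd, Stable homotopy, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 121--172.

\bibitem{G1} G. Garkusha, Systems of diagram categories and $K$-theory. I, Algebra i Analiz 18 (2006); arXiv:math/0401062.

\bibitem{G2} G. Garkusha, Systems of diagram categories and $K$-theory. II, Math. Z. 249 (2005), 641--682.

\bibitem{Go} T. Goodwillie, Relative algebraic $K$-theory and cyclic homology, Ann. of Math. 124 (1986), 347--402.

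\bibitem{HLS} F. Hebestreit, A. Lachmann, W. Steimle, The localisation theorem for the $K$-theory of stable $\infty$-categories, Proc. Roy. Soc. Edinburgh Sect. A 154 (2024).

\bibitem{Kl} J. Klemenc, The stable hull of an exact $\infty$-category, Homology Homotopy Appl. 24 (2022); arXiv:2010.04957.

\bibitem{Lu} J. Lurie, Higher topos theory, Ann. of Math. Studies 170, Princeton Univ. Press, 2009.

\bibitem{M} G. Maltsiniotis, La $K$-th\'eorie d'un d\'erivateur triangul\'e, Contemp. Math. 431 (2007), 341--368.

\bibitem{Mu} F. Muro, Maltsiniotis's first conjecture for $K_1$, Int. Math. Res. Not. (2008); arXiv:0707.1892.

\bibitem{MR1} F. Muro, G. Raptis, A note on $K$-theory and triangulated derivators, Adv. Math. 227 (2011), 1827--1845.

\bibitem{MR2} F. Muro, G. Raptis, $K$-theory of derivators revisited, Ann. $K$-Theory 2 (2017), 303--340.

\bibitem{N1} A. Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.

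\bibitem{N2} A. Neeman, A counterexample to vanishing conjectures for negative $K$-theory, Invent. Math. 225 (2021), 427--452.

\bibitem{PP} I. Patchkoria, P. Pstr\c{a}gowski, Adams spectral sequences and Franke's algebraicity conjecture, arXiv:2110.03669.

\bibitem{Q} D. Quillen, Higher algebraic $K$-theory. I, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{RSW} M. Ramzi, V. Sosnilo, C. Winges, Every spectrum is the $K$-theory of a stable category, arXiv:2401.06510.

\bibitem{R} G. Raptis, Higher homotopy categories, higher derivators, and $K$-theory, Forum Math. Sigma 10 (2022); arXiv:1910.04117.

\bibitem{SW} V. Saunier, C. Winges, On exact categories and their stable envelopes, Math. Z., doi:10.1007/s00209-025-03904-6; arXiv:2502.03408.

\bibitem{Sch} M. Schlichting, A note on $K$-theory and triangulated categories, Invent. Math. 150 (2002), 111--116.

\bibitem{TV} B. To\"en, G. Vezzosi, A remark on $K$-theory and $S$-categories, Topology 43 (2004), 765--791.

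\bibitem{W1} F. Waldhausen, Algebraic $K$-theory of topological spaces. I, Proc. Sympos. Pure Math. 32, Part 1, Amer. Math. Soc., 1978, 35--60.

\bibitem{W2} F. Waldhausen, Algebraic $K$-theory of spaces, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
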